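# Approximating Strategy Logic in Concurrent Multi-Player Mean-Payoff Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strategy Logic gives a single algorithm for the usual solution concepts of concurrent games with Boolean goals. For mean-payoff preferences, each concept has needed its own analysis, and exact model checking is undecidable with one quantifier alternation. We show that this obstacle disappears under an arbitrarily small error: the value of every formula of Strategy Logic with mean-payoff terms can be computed to any precision. There is no restriction on players, dimensions, alternation or nesting. We prove this for both perfect-recall and finite-memory strategies. The first proof uses a pumping lemma that replaces running averages by a finite monitor. The second complements, up to a margin, tree automata with half-space constraints. Consequently, rational verification and rational synthesis can be solved approximately for the core, Nash equilibrium, subgame-perfect equilibrium, and every other concept definable in the logic.

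## 1 Introduction

*Rational verification* asks what a multi-agent system will do when its agents behave according to a solution concept. If the agents have temporal goals, *Strategy Logic* (SL) [10, 19] provides a uniform answer. One writes the concept as a formula that quantifies over strategies, and then model checks it.

For *mean-payoff* preferences the situation is different. Nash equilibria [23], subgame-perfect equilibria [8] and Stackelberg values [12] have each required a separate theory. Gutierrez, Lin, Najib, Steeples and Wooldridge [14] developed one for the *core*. They observed that neither SL nor ATL\* [2] had a mean-payoff extension that could be used instead, and proposed such an extension of ATL\* as future work.

There is a serious obstacle. It is undecidable whether a player can enforce a Boolean combination of mean-payoff thresholds in a two-player game [25]. For finite-memory strategies, the corresponding question about mean-payoff expressions is equivalent to Hilbert's tenth problem over the rationals [24]. Both results concern exact thresholds. We prove that approximation is possible for the whole of SL.

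> **Main theorem.** Given a concurrent game, a formula of SL with mean-payoff terms, and a rational $\varepsilon>0$, one can compute the value of the formula to within $\varepsilon$. This holds for perfect-recall strategies (Theorem 10) and for strategies with finite but unbounded memory (Theorem 11).

Formulae may compare payoffs of different plays, mix limits inferior and superior, and nest strategy quantifiers inside temporal operators. Under perfect recall they may also refer to the average accumulated so far. In that case the algorithm is polynomial in the game once the formula, precision, players, actions and dimension are fixed. The two semantics give different values and need different proofs.

**Related Work.** On a single play, LTL with limit-average assertions is decidable, whereas assertions about prefix averages make it undecidable [4]. Mean-payoff expressions over single plays were studied in [9]. For two players, conjunctions of thresholds and their Pareto curves are treated in [26, 7].

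The closest results are those of Velner and Najib. Velner [24] computes the finite-memory value of a two-player game with a mean-payoff expression, which corresponds to one quantifier alternation and one play. Najib [20] adds conjunctive mean-payoff guarantees to ATL\* and gives exact algorithms, leaving the multi-dimensional perfect-recall case open. Our results are approximate, but cover all of SL under both semantics.

Our quantitative semantics follows SL[$\mathcal F$] [5], whose formulae take finitely many values on a given game. The averaging modalities of [6], for which approximation is also shown undecidable, average the values of nested formulae from the current position. We average fixed weights from the start of the play.

Several ingredients are classical. Lemma 5 combines cycle deletion [11] with the squared-distance estimate of Blackwell approachability [3] and the idea of control with a guide [16]. Lemma 7 is the edge-splitting argument of [15, 26]. Theorem 8 follows the game proof of Rabin's complementation theorem [22] and uses convex hulls of cycle means, as in [1, 7, 14].

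**Organisation.** Section 2 defines the games and the logic. Section 3 proves the two results on tree automata. Section 4 derives the algorithms, and Section 5 concludes.

## 2 Preliminaries

**Games.** A *game* is a tuple $\mathcal G=(N,Ac,St,s_{init},tr,lab,w)$ with finite sets of players, actions and states. Write $D=Ac^N$ for the set of action profiles. The transition function is $tr:St\times D\to St$, the function $lab$ assigns atomic propositions to states, and $w:St\to([0,1]\cap\mathbb Q)^d$ assigns weights. Other rational weights can be brought into this range by an affine change, which formulae can undo.

A *history* is a finite path $h=s^0\cdots s^k$ from $s_{init}$. Its *average* is
$$\mathrm{avg}(h)=\frac1{k+1}\sum_{j=0}^k w(s^j).$$
A *(perfect-recall) strategy* maps histories to actions. It has *finite memory* if a finite automaton reading the history computes it. All strategies are deterministic.

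**Strategy Logic.** Formulae are given by
$$\varphi::=p\mid \mathrm{avg}_j\mid c\mid c\cdot\varphi\mid\varphi+\varphi\mid\max(\varphi,\varphi)\mid\exists x\,\varphi\mid(i,x)\varphi\mid\mathbf X\varphi\mid\varphi\,\mathbf U\,\varphi,$$
where $p$ is a proposition, $1\le j\le d$, $c\in\mathbb Q$, $x$ is a variable and $i\in N$.

An *assignment* $\chi$ maps variables and players to strategies. From a history $h$, the players' strategies generate the *outcome* $h=h_0,h_1,\dots$. The value $[\![\varphi]\!](\chi,h)$ is a real number. A proposition has value $1$ or $0$ according to the last state of $h$, and arithmetic is pointwise. The other clauses are
$$\begin{aligned}
[\![\mathrm{avg}_j]\!](\chi,h)&=\mathrm{avg}(h)_j,\\
[\![\exists x\,\varphi]\!](\chi,h)&=\sup\nolimits_\sigma[\![\varphi]\!](\chi[x\mapsto\sigma],h),\\
[\![(i,x)\varphi]\!](\chi,h)&=[\![\varphi]\!](\chi[i\mapsto\chi(x)],h),\\
[\![\mathbf X\varphi]\!](\chi,h)&=[\![\varphi]\!](\chi,h_1),\\
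[\![\varphi\,\mathbf U\,\psi]\!](\chi,h)&=\sup\nolimits_k\min\{[\![\psi]\!](\chi,h_k),[\![\varphi]\!](\chi,h_0),\dots,[\![\varphi]\!](\chi,h_{k-1})\}.
\end{aligned}$$

Every formula has a computable bound on its absolute value. Multiplication by $-1$ gives $\min$ and $\forall$. We put $\mathbf F\varphi=c\,\mathbf U\,\varphi$ for an upper bound $c$ on $\varphi$, and $\mathbf G\varphi=-\mathbf F(-\varphi)$.

The *value* $\mathrm{val}(\varphi)$ is $[\![\varphi]\!](\chi_0,s_{init})$, where $\chi_0$ assigns a fixed constant strategy to everything. The choice of $\chi_0$ is irrelevant for sentences. We write $\mathrm{val}^{\rm fm}(\varphi)$ when quantifiers range over finite-memory strategies.

**Mean-Payoff.** The formulae
$$\mathrm{mp}_j=\mathbf{FG}\,\mathrm{avg}_j\qquad\text{and}\qquad\overline{\mathrm{mp}}_j=\mathbf{GF}\,\mathrm{avg}_j$$
give the limit inferior and limit superior of the averages along the outcome. A *limit formula* uses $\mathrm{avg}$ only inside these two terms.

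**Solution Concepts.** Let player $i$ have payoff $\mathrm{mp}_i$, and let $(N,\vec x)$ bind each player $i$ to $x_i$. The supremum of the improvements that a coalition can guarantee to all its members is
$$\mathrm{gain}(\vec x)=\max_{\emptyset\ne C\subseteq N}\ \exists\vec y_C\,\forall\vec y_{-C}\ \min_{i\in C}\big((N,\vec y)\mathrm{mp}_i-(N,\vec x)\mathrm{mp}_i\big).$$
The *$\eta$-core* consists of the profiles with gain at most $\eta$. For $\eta$-Nash equilibria, one uses instead
$$\max_i\exists y\,\big((N,\vec x)(i,y)\mathrm{mp}_i-(N,\vec x)\mathrm{mp}_i\big).$$
Prefixing either formula by $\exists\vec z\,(N,\vec z)\mathbf F$ takes the supremum over all histories, and so gives the subgame-perfect version.

**Example 1.** One player moves freely between two states with weights $(1,0)$ and $(0,1)$. Let $\varphi=\exists x\,(1,x)\min(\overline{\mathrm{mp}}_1,\overline{\mathrm{mp}}_2)$. By making each stay much longer than the whole preceding history, the player obtains $\mathrm{val}(\varphi)=1$. With finite memory both averages converge, and their limits sum to $1$. Hence $\mathrm{val}^{\rm fm}(\varphi)=1/2$.

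**Interpretations.** For a map $\Lambda$ from histories to $[0,1]^d$, write $[\![\cdot]\!]_\Lambda$ and $\mathrm{val}_\Lambda$ for the perfect-recall semantics in which $\mathrm{avg}(h)$ is replaced by $\Lambda(h)$.

**Lemma 2.** *From $\varphi$ one can compute $L\ge1$ such that, for all $\Lambda,\Lambda'$, at every assignment and history,*
$$\big|[\![\varphi]\!]_\Lambda-[\![\varphi]\!]_{\Lambda'}\big|\le L\sup_h\|\Lambda(h)-\Lambda'(h)\|_\infty.$$

*Proof.* Use induction on $\varphi$. Addition adds the constants, and multiplication by $c$ scales the constant by $|c|$. Suprema, infima and changes of assignment or history do not increase a uniform error. ∎

**Trees and Automata.** Each node $u$ of the tree $D^*$ determines a history, with last state $st(u)$ and average $\mathrm{avg}(u)$.

Fix an order on $D$, and let $can_s(a)$ be the least $a'$ with $tr(s,a')=tr(s,a)$. Nodes reached using only such directions are *canonical*. They are in bijection with histories. A labelling of $D^*$ therefore defines a strategy or an interpretation by restriction to canonical nodes. A labelling is *regular* if it has finitely many distinct subtrees. Regular action labellings define exactly the finite-memory strategies.

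The *type* of a state $s$ consists of $can_s$ and the relevant propositions true at $s$. Our automata always read the type of $st(u)$ together with the label of $u$.

A *parity tree automaton* has states $Q$ with priorities, initial states, and transitions $(q,\ell,(q_a)_{a\in D})$, where $\ell$ is a letter. We assume that every state has a transition on every letter. A run is accepting if the largest priority seen infinitely often on each branch is even. We use the following facts [21, 22, 18].

- **(F1)** A sentence of monadic second-order logic (MSO) on labelled trees can be effectively translated into an equivalent parity tree automaton.
- **(F2)** Acceptance of a regular tree is decidable, in polynomial time for a fixed automaton. If the tree is accepted, a regular accepting run can be computed.
- **(F3)** Every $\omega$-regular word language has a deterministic parity automaton. Every nondeterministic co-Büchi word automaton has an equivalent deterministic co-Büchi automaton. Both constructions are effective. A co-Büchi run accepts if it eventually stays in a designated set.

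**Lemma 3.** *Let $\varphi$ be a formula, $Y$ a finite set of variables and $\Gamma\subseteq([0,1]\cap\mathbb Q)^d$ finite. One can compute a finite set $V\subset\mathbb Q$ and automata $(\mathcal A_r)_{r\in V}$, depending only on $\varphi,Y,\Gamma,N,Ac$, with the following property. For all $\Lambda:D^*\to\Gamma$ and $\sigma:D^*\to Ac^Y$, the value $[\![\varphi]\!]_\Lambda(\chi_0[Y\mapsto\sigma],s_{init})$ lies in $V$. It equals $r$ exactly when $\mathcal A_r$ accepts $(\Lambda,\sigma)$.*

*Proof.* By induction, each subformula takes values in a computable finite set. In particular, all suprema are attained.

Encode an assignment by set variables. We define "$\psi$ has value at least $r$ at $u$" in MSO by induction. Atoms are read from the label, and arithmetic is a finite case distinction. A strategy quantifier becomes a block of set quantifiers, and a binding becomes a substitution.

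The next node of the outcome is $u\cdot can_{st(u)}(a)$, where $a$ is the profile assigned at $u$. This is definable from the type. The outcome is the least set containing $u$ and closed under this successor. This gives definitions of $\mathbf X$ and $\mathbf U$. Finally, apply (F1). ∎

## 3 Characterising averages by tree automata

We first show that a tree automaton cannot robustly distinguish true averages from averages whose denominator stops growing. We then develop automata for finite-memory strategies.

**Capped Averages.** Let $z:D^*\to Z$ be a labelling and let $w$ assign vectors to $Z$. Write $\mathrm{avg}_z(u)$ for the mean of $w\circ z$ over all prefixes of $u$, including the root $\epsilon$ and $u$ itself. For an integer $K\ge1$, the *capped average* is given by $\mathrm{avg}^K_z(\epsilon)=w(z(\epsilon))$ and
$$\mathrm{avg}^K_z(ua)=\mathrm{avg}^K_z(u)+\frac{w(z(ua))-\mathrm{avg}^K_z(u)}{\min(|u|+2,K)}.\tag{1}$$
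The two averages agree up to depth $K-1$. We omit the subscript when $z=st$.

**Example 4.** On a forced cycle of $m$ states of weight $1$ followed by $m$ states of weight $0$, the mean payoff is $1/2$. The limit inferior of the capped average is at most $(1-1/K)^m$, so $K$ must depend on the game.

In Example 1, periodic strategies are almost optimal for capped averages, although they achieve at most $1/2$ for true averages. Witnesses must therefore be changed when we pass between the two.

The next lemma makes this change. It assigns to each node $u$ a *guide* $g(u)$. The guide follows the same directions as $u$, but is sometimes moved back along a loop.

**Lemma 5 (Rewinding).** *Let $z:D^*\to Z$ with $Z$ finite, and let $w$ map $Z$ into a convex set of Euclidean diameter at most $1$. Let $0<\eta\le1$ and $K\ge256|Z|^2/\eta^4$. There is a map $g:D^*\to D^*$ such that:*

1. *$g(\epsilon)=\epsilon$, and $z(g(ua))=z(g(u)a)$ for all $u,a$;*
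2. *on every branch, the set of values taken infinitely often by $z\circ g$ is the set taken infinitely often by $z$ on some branch;*
3. *$\|\mathrm{avg}_{z\circ g}(u)-\mathrm{avg}^K_z(g(u))\|_2\le\eta$ for all $u$.*

*Proof.* Put $n=|Z|^2$ and $\theta=\eta^2/16$. Then $K\ge n/\theta^2\ge2/\theta$. Let $g$ be the identity up to depth $K-1$. From there we divide each branch into phases. Every decision depends only on the part of the branch already read, so $g$ is well defined on the tree.

*Construction of a phase.* Suppose a phase starts at $u_0$. Put
$$t=|u_0|+1\ge K,\qquad A=\mathrm{avg}_{z\circ g}(u_0),\qquad B=\mathrm{avg}^K_z(g(u_0)),\qquad e=A-B.$$
Give each $\zeta\in Z$ the score
$$\omega(\zeta)=\big\langle e,\ w(\zeta)-(A+B)/2\big\rangle\in[-1,1].$$

During the phase, the guide extends $g(u_0)$. Let $z_1,\dots,z_\ell$ be the list of labels on its path strictly after $g(u_0)$. Call positions $1\le j<k\le\ell$ a *loop* if
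$$z_j=z_k\quad\text{and}\quad\{z_1,\dots,z_j\}=\{z_1,\dots,z_k\}.$$
The score of this loop is $\sum_{i=j+1}^k\omega(z_i)$.

To define $g(ua)$, first move the guide to $g(u)a$ and append its label to the list. If a loop $(j,k)$ ending at this new position has negative score, move the guide back to position $j$, taking the least such $j$. The resulting node is $g(ua)$. This gives property 1.

After $m$ steps of the phase, put
$$\mu=\frac m{t+m},\qquad\lambda=\frac\ell K,\qquad\gamma=\mu+\lambda.$$
The phase ends as soon as $\gamma\ge\theta$, and the next starts at that node. This happens after finitely many steps, because $\mu\to1$. A step increases $\gamma$ by at most $2/K\le\theta$, so $\gamma\le2\theta$ throughout.

*Property 2.* Deleting a loop never empties the list and never changes its set of labels. The final guides of successive phases therefore form a strictly increasing chain, which determines a branch. Between two consecutive members of the chain, $z$ takes exactly the values that $z\circ g$ takes in the corresponding phase. Property 2 follows.

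*Scores.* Let $R$ be the total score of the $m$ labels appended during the phase. Let $R'$ be the total score of the current list. Only negative loops are deleted, so $R'\ge R$.

After each step, the list has no negative loop. Indeed, any new loop ends at the new position, and a deletion leaves a prefix of the old list.

There are at most $n$ distinct pairs $(z_j,\{z_1,\dots,z_j\})$, because the sets form a chain. Start at position 1, jump to the last position with the same pair, advance one position, and repeat. This splits the list into at most $n$ single entries and some loops. Thus $R'\ge-n$. Since $t+m\ge K$,
$$\frac R{t+m}-\frac{R'}K\le R'\Big(\frac1{t+m}-\frac1K\Big)\le\frac nK.\tag{2}$$

*Property 3.* Let $A'$ and $B'$ be the current true and capped averages. We have $\|A'-A\|\le\mu$ and $\|B'-B\|\le\lambda$.

The vector $A'-A$ is the sum of $(w(\zeta)-A)/(t+m)$ over the appended labels. Since $\langle e,w(\zeta)-A\rangle=\omega(\zeta)-\|e\|^2/2$,
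$$\langle e,A'-A\rangle=\frac R{t+m}-\frac\mu2\|e\|^2.$$

All capped averages along the current list are within $\lambda$ of $B$. By (1), $B'-B$ is therefore within $\lambda^2$ of $\frac1K\sum_{i\le\ell}(w(z_i)-B)$. Since $\langle e,w(\zeta)-B\rangle=\omega(\zeta)+\|e\|^2/2$,
$$\langle e,B'-B\rangle\ge\frac{R'}K+\frac\lambda2\|e\|^2-\lambda^2.$$

Expanding the square and using (2) gives
$$\|A'-B'\|^2\le(1-\gamma)\|e\|^2+\frac{2n}K+3\gamma^2.$$
At the end of the phase, $\theta\le\gamma\le2\theta$ and $n/K\le\theta^2$. Hence
$$\|A'-B'\|^2\le(1-\gamma)\|e\|^2+8\theta\gamma.$$

The first phase has $e=0$. By induction, $\|e\|^2\le8\theta$ at the start of every phase. Within a phase, the distance is at most $\sqrt{8\theta}+2\theta\le\eta$. ∎

**Theorem 6 (Transfer).** *Suppose a parity tree automaton with $q$ states accepts a labelling $\sigma$. Let $0<\delta\le1$ and*
$$K\ge256\,(q|St|)^2(d/\delta)^4.$$
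*Then there is $g:D^*\to D^*$ such that the automaton accepts $\sigma\circ g$ and, for every $u$,*
$$\|\mathrm{avg}(u)-\mathrm{avg}^K(g(u))\|_\infty\le\delta.$$

*Proof.* Let $\rho$ be an accepting run. Apply Lemma 5 to $z=(st,\rho)$, with weights $w/d$ and $\eta=\delta/d$. Property 1 gives $st\circ g=st$ by induction on depth. Property 3 then gives the required estimate.

Property 1 also gives $\rho(g(ua))=\rho(g(u)a)$ for every $a$. Thus $\rho\circ g$ is a run on $\sigma\circ g$: at $u$ it uses the transition that $\rho$ uses at $g(u)$. It is accepting by property 2. ∎

**Automata with Half-Space Constraints.** The labelling $\sigma\circ g$ need not be regular, so finite memory requires a different argument.

A *constrained automaton* is a parity tree automaton with finitely many constraints $(S,f)$. Here $S\subseteq Q$, and $f:\mathbb R^d\to\mathbb R$ is affine with rational coefficients. A run is accepting if every branch satisfies the parity condition and, for each constraint,
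$$\text{the run eventually stays in }S\quad\Longrightarrow\quad\liminf f(\mathrm{avg}(u))\ge0.$$
Let $\mathcal L(\mathcal A)$ be the set of regular labellings that have a *regular* accepting run. The automaton $\mathcal A^{+\delta}$ is obtained by replacing every $f$ by $f+\delta$.

For a regular labelling $\sigma$, the *acceptance game* is played on the finitely many subtrees of $(st,\sigma)$. Prover first chooses an initial state. At a vertex $(T,q)$, she chooses a transition $\tau$ from $q$ on the root letter of $T$. At $(T,\tau)$, Refuter chooses a direction, which determines the next subtree and state.

Both vertices carry the state $q$ and the weight of the root of $T$. Counting every weight twice does not affect the acceptance condition. Prover wins if that condition holds on the play. A finite-memory winning strategy for Prover yields a regular accepting run.

**Lemma 7.** *If $\sigma$ is regular and $\sigma\notin\mathcal L(\mathcal A)$, Refuter has a memoryless strategy under which Prover wins no ultimately periodic play.*

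*Proof.* Prover's condition ignores finite prefixes. It is also preserved by interleaving two winning plays. This is clear for parity. If the interleaving eventually stays in $S$, then so do both plays. For each $\eta>0$, the sum of $f\circ w$ over the first $k$ vertices of either play is then at least $-\eta k-O(1)$. Adding these bounds gives the constraint for the interleaving.

We prove by induction on the number of Refuter's edges that, if every memoryless strategy of Refuter allows a winning ultimately periodic play, then Prover wins with finite memory. If Refuter has no choices, she follows such a play.

Otherwise, split the edges at a Refuter vertex $v$ into two non-empty sets. By induction, Prover has finite-memory winning strategies in both resulting games. If either strategy avoids $v$, it wins the original game. If neither does, she has finite-memory winning strategies from $v$ in both games.

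She follows the first game's strategy until $v$ is reached. After that, she keeps one memory state for each of the two strategies from $v$. At each departure from $v$, she resumes the strategy corresponding to Refuter's edge. Up to a finite prefix, the resulting play is a winning play or an interleaving of two winning plays. ∎

**Theorem 8 (Complementation with a margin).** *From a constrained automaton $\mathcal A$ and a rational $\delta>0$, one can compute a constrained automaton $\mathcal B$ such that:*

1. *every regular labelling outside $\mathcal L(\mathcal A^{+\delta})$ belongs to $\mathcal L(\mathcal B)$;*
2. *$\mathcal L(\mathcal B^{+\delta/4})\cap\mathcal L(\mathcal A)=\emptyset$.*

*Proof.* Call a non-empty set $W\subseteq Q$ *even* if its largest priority is even. A constraint $(S_k,f_k)$ is *active* for $W$ if $W\subseteq S_k$.

For each even $W$, choose a finite set $Y_W$ of rational probability vectors on its active constraints. Choose it fine enough that every convex combination of the active $f_k$ is within $\delta/2$, on $[0,1]^d$, of a combination with coefficients in $Y_W$. If no constraint is active, $Y_W$ is empty. For $y\in Y_W$, put
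$$f_{W,y}=-\delta/2-\sum_k y_kf_k.$$

*Construction.* At every node, $\mathcal B$ guesses an annotation with two parts:

- a direction for each transition of $\mathcal A$;
- for each even $W$ and each $q\in W$, a *$W$-tag*, which is either a state in $W$ or a vector in $Y_W$.

A *trace* of a branch $a_0a_1\cdots$ is an infinite sequence $q_0q_1\cdots$, with $q_0$ initial, that satisfies the following at every depth $k$. Some transition from $q_k$ on the current letter is annotated with $a_k$ and sends $q_{k+1}$ in that direction.

On every branch, and for every even $W$, the automaton checks two conditions.

- **(B1)** Every trace that eventually stays in $W$ has an eventually constant $W$-tag. If that tag is a state, the trace visits that state only finitely often.
- **(B2)** If some trace eventually stays in $W$ with $W$-tag $y\in Y_W$, then $\liminf f_{W,y}(\mathrm{avg}(u))\ge0$.

Condition (B1) is $\omega$-regular. The premise of (B2) is recognised by a nondeterministic co-Büchi automaton that guesses the trace. Using (F3), $\mathcal B$ runs deterministic versions of these automata along every branch. The automaton for (B1) supplies its parity condition, and each co-Büchi automaton supplies one constraint. This is possible because all traces of a branch see the same weights.

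*Proof of 1.* Let $\sigma\notin\mathcal L(\mathcal A^{+\delta})$ be regular. Fix the strategy given by Lemma 7 for $\mathcal A^{+\delta}$, and use it for the annotated directions. Let $H$ be the reachable part of the acceptance game under this strategy.

For an even $W$, restrict $H$ to vertices whose state lies in $W$. Consider a strongly connected component $U$ of this restriction that contains a cycle. If $U$ misses a state of $W$, use that state as the $W$-tag throughout $U$.

Otherwise, let $C_U$ be the convex hull of the mean weights of the simple cycles of $U$. Every point of $C_U$ is a limit of mean weights of closed walks that visit all of $U$. To obtain these walks, insert many copies of the cycles, in the required proportions, into a fixed tour. Repeating such a walk forever satisfies the parity condition and triggers exactly the constraints active for $W$.

By the choice of Refuter's strategy, none of these plays wins for $\mathcal A^{+\delta}$. Hence some constraint is active, and
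$$\max_{x\in C_U}\ \min_{k\text{ active}}f_k(x)\le-\delta.$$
By the minimax theorem, one convex combination of the active $f_k$ is at most $-\delta$ on all of $C_U$. Thus $f_{W,y}\ge0$ on $C_U$ for some $y\in Y_W$. Use this $y$ as the $W$-tag throughout $U$. Fix all remaining tags arbitrarily.

The annotation depends only on the current subtree of $(st,\sigma)$. It is therefore regular, as is the resulting run of $\mathcal B$.

A trace that eventually stays in $W$ gives a path in $H$ that eventually stays in one such component $U$. This proves (B1). Every finite path in $U$ decomposes into simple cycles and a remainder of bounded length. The distance of the averages from $C_U$ therefore tends to zero, which proves (B2).

*Proof of 2.* Suppose both automata accept a labelling. Follow an accepting run of $\mathcal A$ in the directions annotated by an accepting run of $\mathcal B^{+\delta/4}$. This produces a branch and a trace.

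The set $W$ of states seen infinitely often on this trace is even, and $\liminf f_k(\mathrm{avg}(u))\ge0$ for every active constraint. By (B1), the eventual $W$-tag is a vector $y$. Hence $\limsup f_{W,y}(\mathrm{avg}(u))\le-\delta/2$. The relaxed condition (B2) requires the limit inferior to be at least $-\delta/4$, a contradiction. ∎

**Approximable Functions.** A pair $(P,P')$ of sets of regular labellings is *separable* if there are a constrained automaton $\mathcal A$ and a rational $\delta>0$ with
$$P\subseteq\mathcal L(\mathcal A)\qquad\text{and}\qquad P'\cap\mathcal L(\mathcal A^{+\delta})=\emptyset.$$
By Theorem 8, separability is effectively symmetric.

Let $F$ be a real function on regular labellings, with a known bound. It is *approximable* if, for all rationals $r'<r$, one can compute such an $\mathcal A$ and $\delta$ for the pair $(\{F\ge r\},\{F\le r'\})$. We call the components of a labelling over a product alphabet its *tracks*.

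**Lemma 9.**

1. *Rational constants and indicators of MSO-definable sets are approximable. So is the mean of $w_j$ on the branch obtained by following a track $D^*\to D$ from the root.*
2. *Approximable functions are effectively closed under rational multiples, maxima, sums, letter-to-letter substitution of labellings, and suprema over all regular choices of a track.*
3. *An approximable function can be evaluated to any precision on a given regular labelling.*

*Proof.* (1) Constants are immediate. Indicators follow from (F1) and (F2), without any constraints. For the mean, use one state on the selected branch and another elsewhere, both of priority $0$. Attach the constraint $f(x)=x_j-r$ to the first state, and take $0<\delta<r-r'$.

(2) Positive multiples and substitutions are immediate, and symmetry handles $-F$.

If $(P_1,P_1')$ and $(P_2,P_2')$ are separable, the disjoint union of the automata, with the smaller margin, separates $(P_1\cup P_2,\ P_1'\cap P_2')$. This handles maxima. By symmetry, $(P_1\cap P_2,\ P_1'\cup P_2')$ is separable too.

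For sums, put $\eta=(r-r')/3$. Let $c$ range over the finitely many multiples of $\eta$ that lie in an interval containing the range of $F$, enlarged by $\eta$. Then:

- if $F+G\ge r$, some $c$ satisfies both $F\ge c$ and $G\ge r-c-\eta$;
- if $F+G\le r'$, every $c$ satisfies $F\le c-\eta$ or $G\le r-c-2\eta$.

The two closure rules now give the required separation.

For a supremum, take $r'<r''<r$ and an automaton separating $\{F\ge r''\}$ from $\{F\le r'\}$. Let it guess the quantified track. A regular run of the new automaton yields a regular choice of that track, by fixing one guessed letter for each transition. The new automaton accepts when the supremum is at least $r$. Its relaxation rejects when the supremum is at most $r'$.

(3) We have $F(\sigma)>r'$ exactly when, for some rational $r>r'$, the automaton computed for $(r',r)$ has a regular accepting run on $\sigma$. Regular runs can be enumerated and checked on their finite graphs. Every reachable cycle must have even largest priority. For each constraint $(S,f)$, every reachable cycle inside $S$ must have non-negative total $f\circ w$.

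Thus the strict rational lower bounds of $F(\sigma)$ can be enumerated. Applying this to $-F$ enumerates its strict upper bounds. We stop when two bounds are close enough. ∎

## 4 Decision problems

Our basic problem is the following.

> *Given:* a game $\mathcal G$, a formula $\varphi$ and a rational $\varepsilon\in(0,1]$.
> **Value:** compute a rational number within $\varepsilon$ of the value of $\varphi$.

**Perfect Recall.** Let $1/\delta$ be a positive integer and let $\Gamma=\{0,\delta,\dots,1\}^d$. Define a labelling $\Lambda_K:D^*\to\Gamma$ by the following finite monitor.

The monitor stores the game state, a counter capped at $K$, and a vector. It runs recurrence (1), rounding the vector down to multiples of $\delta/K$ at the root and after every step. It outputs this vector rounded down to multiples of $\delta$.

Each step multiplies the stored error by at most $1-1/K$ and adds at most $\delta/K$. The stored error is therefore at most $\delta$, and
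$$\|\Lambda_K(u)-\mathrm{avg}^K(u)\|_\infty\le2\delta.\tag{3}$$
The monitor has at most $|St|\,K\,(K/\delta+1)^d$ states.

> **Algorithm 1** (Value, perfect recall)
> **Input:** $\mathcal G,\varphi,\varepsilon$
> 1. Compute $L$ by Lemma 2, and put $\delta=1/\lceil6L/\varepsilon\rceil$.
> 2. Build the automata $\mathcal A_r$ of Lemma 3 for $\Gamma$ and $Y=\emptyset$. Let $q$ bound their numbers of states.
> 3. Put $K=256(q|St|)^2(d/\delta)^4$, and build the monitor for $\Lambda_K$.
> 4. Return the unique $r$ for which $\mathcal A_r$ accepts $\Lambda_K$.

**Theorem 10.** *Algorithm 1 solves Value for all formulae under perfect recall. Moreover:*

1. *Replacing $\mathrm{avg}$ by $\mathrm{avg}^K$ changes the value by at most $\varepsilon$, for the $K$ of line 3 and every larger $K$.*
2. *For fixed $\varphi,\varepsilon,N,Ac,d$, the algorithm runs in polynomial time.*
3. *If $\varphi=\exists x_1\cdots\exists x_k\,\psi$, one can construct computable strategies for $x_1,\dots,x_k$ that give $\psi$ a value of at least $\mathrm{val}(\varphi)-\varepsilon$.*

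*Proof.* Line 4 is effective by (F2) and returns $r=\mathrm{val}_{\Lambda_K}(\varphi)$. Apply Theorem 6 to $\mathcal A_r$ and $\Lambda_K$, and put $\Lambda'=\Lambda_K\circ g$.

The automaton $\mathcal A_r$ accepts $\Lambda'$, so $\mathrm{val}_{\Lambda'}(\varphi)=r$. By (3) and Theorem 6, $\Lambda'$ is everywhere within $3\delta$ of the true average. Lemma 2 gives
$$|\mathrm{val}(\varphi)-r|\le3L\delta\le\varepsilon/2.\tag{4}$$

The same argument applies to every larger $K$. By (3) and Lemma 2, the value under $\mathrm{avg}^K$ is within $2L\delta$ of $\mathrm{val}_{\Lambda_K}(\varphi)$. This proves 1.

Under the assumptions of 2, the automata are fixed and $K=O(|St|^2)$. The monitor has polynomial size and can be built in polynomial time. Now apply (F2).

For 3, also build the automata $\mathcal A'_r$ of Lemma 3 for $\psi$ and $Y=\{x_1,\dots,x_k\}$. Let $q$ bound the sizes of both families. The value $r=\mathrm{val}_{\Lambda_K}(\varphi)$ is attained by some choice of strategies. Apply (F2) to the version of $\mathcal A'_r$ that guesses them. This computes a regular $\sigma$ and a regular accepting run of $\mathcal A'_r$ on $(\Lambda_K,\sigma)$.

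For this run, the map $g$ is computable, since its construction uses only rational arithmetic. By Theorem 6 and Lemma 2, the strategies $\sigma\circ g$ give $\psi$ a true value of at least $r-3L\delta$. Together with (4), this proves 3. ∎

**Finite Memory.** We next consider strategies with finite but unbounded memory, as in [14].

**Theorem 11.** *Value is solvable for all limit formulae under finite-memory semantics. For an outermost block of existential quantifiers, $\varepsilon$-optimal finite-memory strategies can be computed.*

*Proof.* Encode an assignment by one regular action track for each player and each variable of the formula. Encode a history by a track that marks only its canonical node. We construct, by induction on $\psi$, an approximable function $F_\psi$ that equals $[\![\psi]\!](\chi,h)$ on all such encodings. We treat $\mathrm{mp}_j$ and $\overline{\mathrm{mp}}_j$ as atoms.

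First, Lemma 9 allows a supremum to be restricted to regular tracks satisfying an MSO condition, whenever such a track exists. To do so, subtract a sufficiently large constant times the indicator that the condition fails. Restricted infima are dual. An empty restricted infimum then gives a value that can be made larger than any prescribed bound.

The cases of the induction are as follows.

- Propositions are MSO-definable. Constants and arithmetic are covered by Lemma 9.
- A binding substitutes one track for another. A strategy quantifier is a supremum over a regular track.
- For $\mathbf X\psi$, take the supremum of $F_\psi$ over a new mark, restricted to the next node of the outcome.
- For $\psi_1\mathbf U\psi_2$, take a supremum over a mark $v$ on the outcome. Inside it, take the minimum of $F_{\psi_2}$ at $v$ and the infimum of $F_{\psi_1}$ over marks strictly before $v$ on the outcome.
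- Outcomes are ultimately periodic, so $\mathrm{mp}_j$ and $\overline{\mathrm{mp}}_j$ coincide. Take the supremum of the mean in Lemma 9(1) over direction tracks whose branch reaches the marked node and then follows the outcome. A regular such track exists, and all of them select the same branch.

All these restrictions are MSO-definable, as in Lemma 3. Applying Lemma 9(3) to the encoding of $(\chi_0,s_{init})$ approximates $\mathrm{val}^{\rm fm}(\varphi)$.

For $\varphi=\exists\vec x\,\psi$, compute $r$ within $\varepsilon/5$ of its value. Enumerate tuples of finite-memory strategies, and approximate the value of $\psi$ on each to within $\varepsilon/5$. Some estimate exceeds $r-3\varepsilon/5$, and any tuple with such an estimate is $\varepsilon$-optimal. ∎

**Threshold Formulae.** Consider Boolean SL with atoms $t\ge0$ or $t>0$, where $t$ is an affine combination of mean-payoff terms. Translate these atoms to $t$, propositions to $2p-1$, negation to multiplication by $-1$, and disjunction to $\max$.

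By induction, a positive value implies that the original formula is true, and a negative value implies that it is false. Running our algorithms with increasing precision therefore decides every instance whose translation has non-zero value, under either semantics.

**Rational Verification and Synthesis.** Let $\vec z$ denote strategies chosen by a designer and $\vec x$ those of the rational players. Let $\mathrm{goal}(\vec z,\vec x)$ be a limit formula with values in $[0,1]$, such as an LTL specification or a mean payoff. Let $\mathrm{inst}(\vec z,\vec x)$ be a limit formula measuring instability. For example, it may be any of the formulae of Section 2, with the designer's players kept bound to $\vec z$. Define
$$E(\eta)=\sup_{\vec z}\ \sup_{\vec x:\ \mathrm{inst}\le\eta}\mathrm{goal},\qquad A(\eta)=\sup_{\vec z}\ \inf_{\vec x:\ \mathrm{inst}\le\eta}\mathrm{goal},$$
with $\sup\emptyset=0$ and $\inf\emptyset=1$.

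These are the values of cooperative [13] and non-cooperative [17] rational synthesis. With no designer and $\mathrm{inst}=\mathrm{gain}$, they are quantitative versions of the E-Core and A-Core problems of [14].

**Corollary 12.** *Under either semantics, given rationals $\eta$ and $\varepsilon\in(0,1]$, one can compute $r_E$ and $r_A$ such that*
$$E(\eta)-\varepsilon\le r_E\le E(\eta+\varepsilon)+\varepsilon,\qquad A(\eta+\varepsilon)-\varepsilon\le r_A\le A(\eta)+\varepsilon.$$

*Proof.* Put $\pi=\max(0,\min(1,(\mathrm{inst}-\eta)/\varepsilon))$. This formula equals $0$ when $\mathrm{inst}\le\eta$, and $1$ when $\mathrm{inst}\ge\eta+\varepsilon$.

Hence the value of $\exists\vec z\,\exists\vec x\,\min(\mathrm{goal},1-\pi)$ lies between $E(\eta)$ and $E(\eta+\varepsilon)$. Likewise, the value of $\exists\vec z\,\forall\vec x\,\max(\mathrm{goal},\pi)$ lies between $A(\eta+\varepsilon)$ and $A(\eta)$. Apply Theorem 10 or Theorem 11. ∎

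## 5 Concluding remarks

The table compares our results for full SL with the known obstacles to exact answers.

| Strategies | Quantitative terms | Exact thresholds | Value within $\varepsilon$ |
|---|---|---|---|
| Perfect recall | Mean payoffs | Undecidable [25] | Computable (Theorem 10) |
| Perfect recall | Running averages | Undecidable [4] | Computable (Theorem 10) |
| Finite memory | Mean payoffs | At least as hard as Hilbert's tenth problem over $\mathbb Q$ [24] | Computable (Theorem 11) |

No elementary algorithm exists for Value under perfect recall. Boolean SL is the special case with values in $\{0,1\}$ and $\varepsilon=1/3$, and its model checking is non-elementary [19]. Sharper bounds for particular solution concepts remain of interest.

Our proofs use deterministic strategies and perfect information. It would be natural to study whether they extend to hierarchical information with observable weights. Randomisation appears to need a different idea, since deleting loops according to their scores changes the distribution of plays.
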